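# Odd Khovanov homology does not extend to virtual links

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Khovanov homology [1] is computed from the cube of resolutions of a link diagram. In 2007 Ozsváth, Rasmussen and Szabó found a second integral lift of its mod 2 reduction, odd Khovanov homology [2]. They place exterior algebras at the vertices and correct the edge maps by signs. On the so-called ladybug faces both composites vanish, and the sign there is fixed by one of two conventions, type X or type Y. The signs on the faces form a cocycle on the cube, hence a coboundary. Beier [3] showed that both conventions give the same homology, and used this calculus of signs to lift Szabó's spectral sequence [4] to the integers.

The even theory has been carried well beyond the sphere. Asaeda, Przytycki and Sikora treated links in $I$-bundles over surfaces [5]. Integral versions were given by Manturov for all virtual links [6] and by Gabrovšek for links in $\mathbb{RP}^3$ [7]. To our knowledge, it has remained open whether the odd theory has such extensions. The closest results are Bloom's description by graphs [8], Nikonov's extension to principally unimodular bipartite graph-links [9], and the version of Dancso and Licata for hyperplane arrangements [10]. All three retain the division of the crossings into two classes that a planar diagram provides.

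In this paper we answer the question in the negative. We give a virtual link diagram whose mod 2 cube has no lift, even to $\mathbb Z/4$, on which the basepoint operators anticommute. The edge maps of the lift may be arbitrary, and higher differentials do not help. We also show that the maps of Ozsváth, Rasmussen and Szabó can be corrected by scalars for all diagrams on a surface only if the surface is planar. In particular this is impossible for links in $\mathbb{RP}^3$.

The method is the comparison of signs around three-dimensional faces used in [2, 3], run backwards. We regard the value of each ladybug face as an unknown unit and derive the relations that the three-dimensional faces impose. One of these is Gallai's forcing relation for transitive orientations [11], and our basic example is one of his forbidden graphs.

The same relations rule out the Burnside functor of Lipshitz, Sarkar and Lawson [12, 13] on non-planar surfaces. Kauffman, Nikonov and Ogasa [14] observed that particular ladybug matchings fail there. We show that every matching fails.

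All these obstructions are attached to diagrams. They exclude theories built on the cube of resolutions, but we make no claim about link invariants defined without such a cube.

## 2 Geometric preliminaries

**Definition 1.** A *configuration* $C$ is a ribbon graph: a finite set of discs, with finitely many disjoint bands attached to their boundaries.

- For a set $\varepsilon$ of bands, the *resolution* $C_\varepsilon$ is the boundary of the union of the discs and the bands in $\varepsilon$. Its components are called *circles*.
- The *segments* of $C$ are the pieces into which the feet of the bands cut the boundaries of the discs.

A segment $e$ lies on a unique circle $Z_\varepsilon(e)$ of $C_\varepsilon$, and every circle contains a segment.

A virtual link diagram, or a link diagram on any surface, determines a configuration. The discs fill the circles of the 0-resolution abstractly, and each crossing gives a band. The resolutions of the diagram are then those of the configuration. Every configuration comes from a virtual link diagram.

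The sets $\varepsilon$ are the vertices of a cube. An edge $\varepsilon\to\varepsilon\cup\{c\}$ is a *merge* if the number of circles drops and a *split* if it rises. If $C$ is orientable as a surface, every edge is one or the other. We only need orientable configurations, and assume orientability from now on.

**Definition 2.** A *chord diagram* is a configuration with one disc. Its bands are called *chords*. Two chords are *interlaced* if their feet alternate. The two arcs into which the feet of a chord cut the boundary of the disc are its *sides*.

The resolution $\{a\}$ of a chord diagram has two circles, one for each side of $a$. The resolution $\{a,b\}$ has one circle if $a$ and $b$ are interlaced, and three otherwise. In the first case the face spanned by $a$ and $b$ at $\emptyset$ is a *ladybug face*.

**Definition 3.** Let $N$ be the chord diagram with six chords whose feet occur in the cyclic order
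$$p\ a\ p\ b\ r\ c\ r\ a\ q\ b\ q\ c .$$
Let $N^+$ be obtained from $N$ by adding a disc with boundary circle $W$ and, for each of the twelve segments $e$ of $N$, a band $h_e$ from $e$ to $W$. We attach these bands in any way that keeps the surface orientable.

In $N$ the chords $a,b,c$ are pairwise interlaced. The chord $p$ is interlaced only with $a$, the chord $q$ only with $b$, and the chord $r$ only with $c$. The configuration $N^+$ has eighteen bands.

## 3 Odd lifts of the Khovanov cube

Let $R$ be a commutative ring. Let $V_\varepsilon(R)$ be the free $R$-module with one generator $x_Z$ for each circle $Z$ of $C_\varepsilon$. For an edge $\varepsilon\to\varepsilon'$, the map $\partial:\Lambda V_\varepsilon(R)\to\Lambda V_{\varepsilon'}(R)$ of [2] is as follows.

- For a merge, let $\pi:V_\varepsilon(R)\to V_{\varepsilon'}(R)$ identify the two merging circles. Then $\partial=\Lambda\pi$.
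- For a split, let $\pi:V_{\varepsilon'}(R)\to V_\varepsilon(R)$ identify the two new circles $Z_1,Z_2$, taken in a chosen order. Then $\partial(\Lambda\pi(\omega))=(x_{Z_1}-x_{Z_2})\wedge\omega$.

The subalgebras generated by the differences $x_Z-x_{Z'}$ form the *reduced* cube. Over a field $k$ of characteristic 2 all faces commute, and we obtain the *Khovanov cube* of $C$ over $k$, unreduced or reduced.

Each segment $e$ gives a *basepoint operator* on the Khovanov cube. It is multiplication by $x_{Z_\varepsilon(e)}$ in the unreduced case. In the reduced case it is multiplication by $x_{Z_\varepsilon(e)}+x_{Z_\varepsilon(e_0)}$, for a fixed segment $e_0$.

**Definition 4.** An *edge assignment* over $R$ is a choice of a unit of $R$ for every edge such that, after the maps $\partial$ are multiplied by these units, every two-dimensional face anticommutes.

No condition is imposed on a ladybug face, since both composites vanish there.

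**Theorem 5.** *Let $F$ be a connected surface and let $2\ne0$ in $R$. Every link diagram on $F$ has an edge assignment over $R$ if and only if $F$ embeds in $S^2$. Otherwise there is a diagram on $F$ with six crossings that has none, for either the unreduced or the reduced cube.*

(For diagrams with non-orientable configuration, an edge that keeps the number of circles carries the zero map. No such edge occurs in our examples.) The proof is given in Section 5.

Theorem 5 leaves open the possibility that different edge maps might work. The next definition allows all of them.

**Definition 6.** Let $R$ be a local ring whose residue field $k$ has characteristic 2, for instance $\mathbb Z/4$ or $\mathbb Z_{(2)}$. An *odd lift* of the unreduced or reduced Khovanov cube of $C$ consists of

- a finitely generated graded free $R$-module $M_\varepsilon$ for every vertex,
- a homogeneous map $d$ for every edge,
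- an operator $X_e$ of degree one on each $M_\varepsilon$, for every segment $e$,

subject to the following conditions.

1. Every two-dimensional face anticommutes.
2. $X_e^2=0$ and $X_eX_f=-X_fX_e$ for all segments $e,f$.
3. $dX_e=\pm X_ed$, with a sign depending only on the edge.
4. After tensoring with $k$, these data are isomorphic to the Khovanov cube over $k$, graded by exterior degree, with its basepoint operators.

For a classical diagram the odd Khovanov complex is such a lift, with the $X_e$ acting by exterior multiplication. Condition 2 is what distinguishes it from the even complex.

**Theorem 7.** *If $2\ne0$ in $R$, then neither the unreduced nor the reduced Khovanov cube of $N^+$ has an odd lift over $R$.*

The proof is given in Section 6.

An odd lift over $\mathbb Z$ would give one over $\mathbb Z/4$, so there is none. Suppose next that a differential has additional terms along faces of dimension at least two, as in [3]. Its edge terms still satisfy condition 1. Hence Theorem 7 also excludes every such complex, and every cube-filtered theory whose first page is an odd lift.

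We prove both theorems through an intermediate notion.

**Definition 8.** An *exterior cube* for $C$ over $R$ consists of finitely generated free modules $V_\varepsilon$ and edge maps $d:\Lambda V_\varepsilon\to\Lambda V_{\varepsilon'}$ of the following form, such that all two-dimensional faces anticommute.

- For a merge, $d=m\,\Lambda\pi$, where $m$ is a unit and $\pi:V_\varepsilon\to V_{\varepsilon'}$ is onto.
- For a split, $d(\Lambda\pi(\omega))=v\wedge\omega$, where $\pi:V_{\varepsilon'}\to V_\varepsilon$ is onto and its kernel is freely generated by $v$.

The cube is *diagonal* if each $V_\varepsilon$ is a direct sum of free rank one modules $L_Z$, indexed by the circles of $C_\varepsilon$, and each $\pi$ maps every $L_Z$ isomorphically onto the summand of the corresponding circle.

Note that $d(1)=m$ for a merge and $d(1)=v$ for a split. The map of a split is injective. An edge assignment gives a diagonal exterior cube.

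## 4 Relations between ladybug faces

In this section $C$ is a chord diagram with a diagonal exterior cube over an arbitrary commutative ring $R$. We write $d_c$ for any edge map that adds the chord $c$.

Fix a generator $g$ of $V_\emptyset$. For each chord $a$ choose a side $I_a$, and let $I_a'$ be the other side. Let $x_a,x_a'\in V_{\{a\}}$ be the generators of the corresponding summands that $\pi$ maps to $g$. On the edge $\emptyset\to\{a\}$ we have
$$d_a(1)=u_a(x_a-x_a')$$
for a unit $u_a$.

If $a$ and $b$ are interlaced, the edge $\{a\}\to\{a,b\}$ is a merge. Let $m_{ab}$ be its unit, and put
$$s_{ab}=\frac{u_a\,m_{ab}}{u_b\,m_{ba}} .$$
Then $s_{ab}s_{ba}=1$. Changing the chosen side of $a$ or of $b$ reverses the sign of $s_{ab}$.

**Lemma 9.** *If $a,b,c$ are pairwise interlaced, then $s_{ab}s_{bc}s_{ca}=-1$.*

*Proof.* The three edges ending at $\{a,b,c\}$ start at resolutions with one circle, so they are splits. Let $v_a,v_b,v_c$ be the images of $1$ under the edges that add $a,b,c$ respectively. Evaluating on $1$ the faces that start at $\{a\}$, $\{b\}$ and $\{c\}$ gives
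$$m_{ab}v_c=-m_{ac}v_b,\qquad m_{bc}v_a=-m_{ba}v_c,\qquad m_{ca}v_b=-m_{cb}v_a .$$
Hence $m_{ab}m_{bc}m_{ca}\,v_c=-m_{ba}m_{cb}m_{ac}\,v_c$. The element $v_c$ generates a free module, and the units $u_a,u_b,u_c$ cancel in $s_{ab}s_{bc}s_{ca}$. ∎

**Lemma 10.** *Suppose $b$ and $c$ are both interlaced with $a$ but not with each other. Choose $I_b$ and $I_c$ disjoint. Then $s_{ab}=-s_{ac}$.*

*Proof.* The resolution $\{b,c\}$ has three circles: $P$ along $I_b$, $Q$ along $I_c$, and a middle circle $M$.

There are two composites $\rho,\rho':V_{\{b,c\}}\to V_\emptyset$ of the maps $\pi$, through $\{b\}$ and through $\{c\}$. We first check that they agree. For $\omega\in V_{\{b,c\}}$, the definition of a split gives
$$d_cd_b(\rho\omega)=d_cd_b(1)\wedge\omega,\qquad d_bd_c(\rho'\omega)=d_bd_c(1)\wedge\omega .$$
Since $d_cd_b=-d_bd_c$ is injective, $\rho=\rho'$.

Let $x_P,x_Q,x_M$ be the generators of the three summands that $\rho$ maps to $g$. In $V_{\{b\}}$ they map to $x_b,x_b',x_b'$, and in $V_{\{c\}}$ to $x_c',x_c,x_c'$. The edges $\{b\}\to\{b,c\}$ and $\{c\}\to\{b,c\}$ therefore send $1$ to $u(x_Q-x_M)$ and $u'(x_P-x_M)$, for units $u,u'$. The face at $\emptyset$ gives
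$$u_bu\,(x_Q-x_M)\wedge(x_P-x_M)+u_cu'\,(x_P-x_M)\wedge(x_Q-x_M)=0,$$
so
$$u_bu=u_cu'. \tag{1}$$

The chord $a$ has one foot in $I_b$ and the other in $I_c$. So the edge $\{b,c\}\to\{a,b,c\}$ merges $P$ and $Q$. Write its map as $m\,\Lambda\pi$. Let $v_b$ and $v_c$ be the images of $1$ under the splits that end at $\{a,b,c\}$ and add $b$ and $c$. The faces starting at $\{b\}$, $\{c\}$ and $\{a\}$ give
$$mu\,\pi(x_Q-x_M)=-m_{ba}v_c,\qquad mu'\,\pi(x_P-x_M)=-m_{ca}v_b,\qquad m_{ab}v_c=-m_{ac}v_b .$$
Eliminating $v_b$ and $v_c$,
$$\frac{m_{ab}}{m_{ba}}\,u\,\pi(x_Q-x_M)=-\frac{m_{ac}}{m_{ca}}\,u'\,\pi(x_P-x_M).$$

The element $\pi(x_M)$ generates one summand of $V_{\{a,b,c\}}$, while $\pi(x_P)$ and $\pi(x_Q)$ lie in the other. Comparing coefficients of $\pi(x_M)$ and using (1) gives
$$\frac{m_{ab}}{u_bm_{ba}}=-\frac{m_{ac}}{u_cm_{ca}} .$$
Multiplying by $u_a$ finishes the proof. ∎

We now remove the choice of sides. Orient the boundary of the disc. For interlaced chords $a,b$, put $\iota_{ab}=1$ if the initial point of $I_a$ lies in $I_b$, and $\iota_{ab}=-1$ otherwise. Then:

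- $\iota_{ba}=-\iota_{ab}$.
- Changing the chosen side of $a$ or of $b$ reverses the sign of $\iota_{ab}$.
- In the situation of Lemma 10, $\iota_{ab}=-\iota_{ac}$.

Thus $t_{ab}=\iota_{ab}s_{ab}$ does not depend on the sides, and the two lemmas give the following.

**Corollary 11.** *The units $t_{ab}$ satisfy:*

1. *$t_{ab}t_{ba}=-1$.*
2. *$t_{ab}=t_{ac}$ whenever $b$ and $c$ are interlaced with $a$ but not with each other.*
3. *$(t_{ab}t_{bc}t_{ca})^2=1$ whenever $a,b,c$ are pairwise interlaced.*

**Remark 12.** For a chord diagram drawn in the plane, interlaced chords lie on opposite sides of the circle. The relations are then solved by $t_{ab}=\tau$ for inner chords $a$ and $t_{ab}=-\tau^{-1}$ for outer chords $a$. The values $\tau=\pm1$ correspond to the types X and Y.

## 5 Non-existence of edge assignments

**Proposition 13.** *If $N$ has a diagonal exterior cube over $R$, then $2=0$ in $R$.*

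*Proof.* The chord $p$ is interlaced with $a$ but with neither $b$ nor $c$. By relation 2 of Corollary 11,
$$t_{ab}=t_{ap}=t_{ac}.$$
Call this unit $\tau_a$. Using $q$ and $r$ in the same way, we obtain $\tau_b=t_{ba}=t_{bc}$ and $\tau_c=t_{ca}=t_{cb}$.

Relation 1 gives
$$\tau_a\tau_b=\tau_b\tau_c=\tau_c\tau_a=-1,$$
and hence $(\tau_a\tau_b\tau_c)^2=-1$. Relation 3 says that $(\tau_a\tau_b\tau_c)^2=1$. ∎

*Proof of Theorem 5.* If $F$ embeds in $S^2$, an edge assignment with values $\pm1$ exists by [2].

Otherwise $F$ contains a punctured torus or a Möbius band. A system of circles and arcs on $F$ is the 0-resolution of a diagram, with one crossing for each arc. So it suffices to draw $N$ on each of these two surfaces.

*The torus.* Write the torus as a hexagon with opposite sides identified, and draw a small circle around its centre. Draw $a,b,c$ outside this circle, each crossing one pair of opposite sides. Their feet occur in the order $abcabc$. Draw $p,q,r$ as short arcs inside the circle, each surrounding the appropriate foot. Each of the six arcs splits the circle, so the configuration is orientable and equals $N$. The picture misses a point of the torus.

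*The Möbius band.* Write $\mathbb{RP}^2$ as a disc with boundary $\mathbb R/36\mathbb Z$, with points at distance 18 identified. As our circle take the image $\mathbb R/18\mathbb Z$ of the boundary. Draw arcs in the disc that cut off the boundary intervals
$$a=[0,10],\quad b=[12,22],\quad c=[24,34],\quad p=[17,19],\quad q=[29,31],\quad r=[5,7].$$
These intervals are nested or disjoint, so the arcs can be taken disjoint and away from the centre. Each interval has length less than 18, so each arc splits the circle. Modulo 18 the feet are
$$17,\,0,\,1,\,4,\,5,\,6,\,7,\,10,\,11,\,12,\,13,\,16,$$
and they belong to $p,a,p,b,r,c,r,a,q,b,q,c$ in this order. Thus the configuration is $N$, and it lies in the Möbius band obtained by removing the centre.

Proposition 13 now excludes an edge assignment for the unreduced cube.

For the maps $\partial$, the equality $\rho=\rho'$ in Lemma 10 holds by definition. All other steps of Section 4 evaluate faces only on the element $1$, which lies in the reduced cube. So the reduced cube has no edge assignment either. ∎

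**Remark 14.** The second diagram represents a homologically non-trivial link in $\mathbb{RP}^3$. For such links the mod 2 complex of [5, 7] consists of two copies of the reduced cube. To see this, send the generator of a trivial circle $Z$ to $x_Z+x_E$, where $E$ is the essential circle of the resolution. So Theorem 5 applies to the usual Khovanov complex in $\mathbb{RP}^3$.

**Remark 15.** Over $\mathbb Z$ five crossings already suffice for a virtual example. If five chords are interlaced in a cycle, relations 1 and 2 force $t_{ab}^2=-1$. The diagram $N$ shows that adjoining $\sqrt{-1}$ does not help.

## 6 Non-existence of odd lifts

In this section $R$ is local, with residue field $k$ of characteristic 2. We show that an odd lift for $N^+$ contains a diagonal exterior cube for $N$.

**Lemma 16.** *Every odd lift is an exterior cube. Its modules $V_\varepsilon$ and maps $\pi$ reduce to those of the Khovanov cube over $k$.*

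*Proof.* Let $E$ be the free $R$-module on the segments. By condition 2 of Definition 6, the operators $X_e$ make $M_\varepsilon$ a graded right $\Lambda E$-module. Its degree zero part is free of rank one. Choose a generator $1$ of it.

By condition 4 and Nakayama's lemma, $1$ generates $M_\varepsilon$ over $\Lambda E$. So the degree one part $V_\varepsilon$ is a free quotient $E/K_\varepsilon$, and we get a surjection $\Lambda V_\varepsilon\to M_\varepsilon$. Both sides are free of the same rank, so this is an isomorphism.

Consider an edge $\varepsilon\to\varepsilon'$, and let $\sigma=\pm1$ be its sign in condition 3.

If the edge is a merge, $d(1)=m$ is a unit. Condition 3 shows that $K_\varepsilon\subset K_{\varepsilon'}$. It also shows that $d=m\,\Lambda\pi$, where $\pi$ is $\sigma$ times the induced surjection $V_\varepsilon\to V_{\varepsilon'}$.

If the edge is a split, $v=d(1)$ is non-zero over $k$, and so belongs to a basis of $V_{\varepsilon'}$. For $y\in K_\varepsilon$, condition 3 gives $v\wedge y=0$ in $\Lambda V_{\varepsilon'}$. Hence the image of $y$ in $V_{\varepsilon'}$ lies in $Rv$. We obtain a surjection $V_\varepsilon\to V_{\varepsilon'}/Rv$ between free modules of equal rank, which is therefore an isomorphism. Let $\pi:V_{\varepsilon'}\to V_\varepsilon$ be the map induced by $\sigma$ times its inverse. Then $d(\Lambda\pi(\omega))=v\wedge\omega$, again by condition 3.

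The last assertion follows from condition 4. ∎

Now suppose that $N^+$ has an odd lift, and regard it as an exterior cube. In what follows $\varepsilon$ is a set of chords of $N$, and $e$ is a segment of $N$.

The circles of $N^+_\varepsilon$ are those of $N_\varepsilon$ together with $W$. The edge that adds $h_e$ to $\varepsilon$ merges $Z_\varepsilon(e)$ with $W$. Let
$$L_e(\varepsilon)\subset V_\varepsilon$$
be the kernel of its map $\pi$. This is a free direct summand of rank one. Over $k$ it is spanned by $x_{Z_\varepsilon(e)}+x_W$.

**Lemma 17.**

1. *If $e$ and $f$ lie on the same circle of $N_\varepsilon$, then $L_e(\varepsilon)=L_f(\varepsilon)$.*
2. *Let $\varepsilon'=\varepsilon\cup\{c\}$ for a chord $c$ of $N$. For a merge, the map $\pi$ of this edge carries $L_e(\varepsilon)$ isomorphically onto $L_e(\varepsilon')$. For a split, it carries $L_e(\varepsilon')$ isomorphically onto $L_e(\varepsilon)$.*

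*Proof.* (1) After $h_e$ has been added, both feet of $h_f$ lie on one circle, so adding $h_f$ is a split. The map of a split is injective. Hence the kernel of $d_{h_f}d_{h_e}$ on $V_\varepsilon$ is $L_e(\varepsilon)$. In the same way, the kernel of $d_{h_e}d_{h_f}$ on $V_\varepsilon$ is $L_f(\varepsilon)$. The two composites differ by a sign, so these kernels agree.

(2) Adding $h_e$ does not change whether $c$ is a merge or a split.

Suppose $c$ is a merge and $\omega\in L_e(\varepsilon)$. Then $d_{h_e}d_c\,\omega=-d_cd_{h_e}\omega=0$, so $\pi\omega\in L_e(\varepsilon')$.

Suppose $c$ is a split and $\omega\in L_e(\varepsilon')$. The map $d_{h_e}$ is a unit times an algebra homomorphism that kills $\omega$. So
$$d_{h_e}d_c(\pi\omega)=d_{h_e}(v\wedge\omega)=0 .$$
Hence $d_cd_{h_e}(\pi\omega)=0$. Since $d_c$ is injective, $\pi\omega\in L_e(\varepsilon)$.

In both cases we have a map between free modules of rank one that is non-zero over $k$. It is therefore an isomorphism. ∎

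*Proof of Theorem 7.* By part 1 of Lemma 17, each circle $Z$ of $N_\varepsilon$ determines a line $L_Z\subset V_\varepsilon$. Over $k$ these lines are spanned by the independent elements $x_Z+x_W$. So
$$U_\varepsilon=\bigoplus_Z L_Z$$
is a direct summand of $V_\varepsilon$.

By part 2, the maps $\pi$ along the chords of $N$ preserve these summands and are diagonal on them. For a split, the kernel of $\pi:U_{\varepsilon'}\to U_\varepsilon$ is a rank one direct summand of $V_{\varepsilon'}$ contained in $Rv$. It therefore equals $Rv$, and $v\in U_{\varepsilon'}$.

Thus the $\Lambda U_\varepsilon$ are preserved by the edge maps and form a diagonal exterior cube for $N$. Proposition 13 gives $2=0$ in $R$, a contradiction. ∎

## 7 Ladybug matchings

The Khovanov stable homotopy type [12, 13] is built from the following data.

The *generators* at a vertex are the monomials in the $x_Z$. An *arrow* along an edge joins a generator to each monomial that occurs in its image under the mod 2 edge map.

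A *matching* chooses, for every two-dimensional face and every pair of generators at its first and last vertex, a bijection between the paths of two arrows along the two sides of the face. It is *coherent* if, in every three-dimensional face, applying the six bijections in turn returns each path of three arrows to itself. A coherent matching is the same as a functor from the cube to the Burnside category with these generators and arrows [13].

**Theorem 18.** *The configuration $N$ has no coherent matching. Hence every surface that does not embed in $S^2$ carries a diagram whose Khovanov cube has no such functor.*

*Proof.* Suppose that a coherent matching exists, and let $a,b$ be interlaced chords.

There are two paths from $1$ to the degree one generator at $\{a,b\}$ that add $a$ first. They pass through $x_a$ and $x_a'$, the generators belonging to the sides $I_a$ and $I_a'$. The same holds for $b$. Put $s_{ab}=1$ if the matching pairs $x_a$ with $x_b$, and $s_{ab}=-1$ otherwise. Then $s_{ab}s_{ba}=1$, and changing a chosen side reverses the sign.

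Take $a,b,c$ and $P,Q,M$ as in Lemma 10. Consider the paths from $1$ to the degree two generator at $\{a,b,c\}$. For each order of the three chords there are two such paths, distinguished by their first arrow. The three faces that start at $\{a\}$, $\{b\}$ and $\{c\}$ preserve the first arrow.

A path through $\{b,c\}$ passes through $x_Px_M$ or $x_Qx_M$, since the merge kills $x_Px_Q$. The generator $x_Px_M$ is reached from $x_b$ in one order and from $x_c'$ in the other. So the face spanned by $b$ and $c$ at $\emptyset$ pairs the path beginning with $x_b$ with the path beginning with $x_c'$.

Coherence therefore says that $x_a$ is paired with $x_b$ exactly when it is paired with $x_c'$. In other words, $s_{ab}=-s_{ac}$.

It follows that the signs $t_{ab}=\iota_{ab}s_{ab}$ satisfy relations 1 and 2 of Corollary 11. As in the proof of Proposition 13, these relations give $(\tau_a\tau_b\tau_c)^2=-1$ for the chords $a,b,c$ of $N$. This is impossible for signs.

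The second statement follows from the embeddings in Section 5. ∎
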